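\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Span}[1]{\langle #1\rangle}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Polynomial functions and a minimal non-soluble $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

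\begin{document}

\begin{abstract}
For every prime $p$, a perfect locally finite $p$-group is constructed in which every proper subgroup is soluble and of finite exponent. In particular, infinite locally finite minimal non-soluble groups exist. The construction is based on a calculus of polynomial functions in unrestricted wreath products.
\end{abstract}

\maketitle

\section*{Introduction}

A group is \emph{minimal non-soluble} if it is not soluble while all its proper subgroups are. The finite simple groups with this property were determined by Thompson~\cite{Thompson}, and the groups of Ol'shanskii~\cite{Olshanskii} give infinite finitely generated examples. It has remained open whether an infinite \emph{locally finite} group can be minimal non-soluble. For $p$-groups this is a question of Asar~\cite[Problem~16.5]{Kourovka}: is there a non-trivial perfect locally finite $p$-group all of whose proper subgroups are soluble?

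An example is necessarily hyperabelian~\cite{FGN}; see also the introduction of~\cite{ETT}. Several nearby hypotheses are known to force solubility. M\"ohres~\cite{Mohres} proved that a group with all subgroups subnormal is soluble, and Asar~\cite{Asar2000} excluded perfect locally finite $p$-groups with all proper subgroups nilpotent. The structure of a hypothetical minimal non-soluble $p$-group has been investigated in~\cite{Arikan2008,Arikan2017,Asar2014}, mainly for Fitting groups. The related groups of infinite exponent whose proper subgroups have finite exponent are studied in~\cite{ArikanSmith,Artemovych}.

\medskip
Here the question is answered in the affirmative for every prime. We construct a perfect locally finite $p$-group $G$ which is the union of a chain
\[
1=M_0<M_1<M_2<\cdots
\]
of soluble normal subgroups of finite exponent, and in which \emph{every proper subgroup lies in a term of the chain}. Like a Pr\"ufer group, $G$ is then generated by any set of elements of unbounded orders.

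The main difficulty is that a fixed element must be recovered from an arbitrary element lying far enough up the chain. We achieve this by functions whose second differences along a sparse set of conjugates take a prescribed value. Such functions exist when the bottom of the group has a suitable shape, which we call a \emph{frame}. They produce a metabelian extension whose kernel lies in every large subgroup. A second, abelian, extension restores the frame, and a compactness argument assembles infinitely many steps.

Three classical ideas are used. Non-split extensions arise as unions of split ones with twisted embeddings, in the spirit of the groups of Heineken and Mohamed~\cite{HM} and of their realization in wreath products by Hartley~\cite{Hartley}. Functions with almost disjoint supports go back to B.~H. and H.~Neumann~\cite{NN}. Finally, relation modules are used to raise the orders of elements, as in Higman~\cite{Higman}.

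\medskip
Frames are introduced in Section~\ref{sec:frames}. Section~\ref{sec:poly} develops the calculus of polynomial functions, which is applied in Section~\ref{sec:step} to build a new frame from a given one. In Section~\ref{sec:limit} we pass to the limit and prove the main result, Theorem~\ref{thm:main}. Some remaining questions are collected in Section~\ref{sec:open}.

\section{Wreath products and frames}\label{sec:frames}

Throughout, $p$ is a prime and $q>1$ is a power of $p$. Modules are right modules, and abelian normal subgroups are regarded as modules under conjugation. A group $R$ acts on the group $P^R$ of all functions $R\to P$ by $f^g(x)=f(xg^{-1})$; for additive $P$ we write $fg$. In a semidirect product we multiply by the rule $(g,f)(h,f')=(gh,f^hf')$, and a \emph{cocycle} is a map satisfying $\phi(gh)=\phi(g)^h\phi(h)$. We need two standard facts (see~\cite{Brown}).

\begin{fact}\label{f:extend}
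Let $Z$ be a normal subgroup of a finite group $H$, and let $Y$ be an $H/Z$-module with an additive endomorphism whose conjugates under $H/Z$ sum to the identity. A free $(\Z/q)[H/Z]$-module is an example. Then $H^2(H/Z,Y)=0$. By the inflation-restriction sequence, every $H$-equivariant homomorphism $Z\to Y$ therefore extends to a cocycle $H\to Y$.
\end{fact}

\begin{fact}\label{f:cyclic}
Let $x$ have order $o$ and put $\nu=1+x+\dots+x^{o-1}$. Let $Y$ be a permutation module for $\Span{x}$ over $\Z/q$ whose point stabilizers have order dividing $d$, where $d\mid o$. Then
\[
d\ker(x-1)\subseteq Y\nu,\qquad d\ker\nu\subseteq Y(x-1),
\]
and the augmentation of an element of $\ker(x-1)$ is a multiple of $o/d$.
\end{fact}

\begin{definition}
A \emph{frame of exponent $q$} is a group $R$ with the following structure.
\begin{enumerate}
\item[(F1)] $R$ is the union of finite $p$-subgroups $1=R_0\le R_1\le\cdots$, and also of normal subgroups $1=M_0<M_1<\cdots$. Positive integers $r_k$ are given such that $R_k\le M_{r_k}$.
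\item[(F2)] $N\le M_1$ is an abelian normal subgroup of $R$, and
\[
\sigma=(\sigma_0,\sigma_1,\sigma_2)\colon N\to (L_0\oplus L_1\oplus L_2)^{R/N}
\]
is an injective $R$-homomorphism, where the $L_i$ are $\Z/q$-modules. The set $\supp n=\{x\in R\mid\sigma(n)(x)\ne0\}$ lies in $M_{r_k}$ whenever $n\in N\cap R_k$.
\item[(F3)] Let $n,n'\in N\cap R_k$, let $x,x'\in R_k$ and let $z\in R$. If $\sigma_1(n)(xz)\ne0$ and $\sigma_2(n')(x'z)\ne0$, then $z\in R_kN$.
\item[(F4)] If $g\in R_k\setminus N$ and $t\notin M_{r_k}$, then $g^t\notin R_kN$.
\end{enumerate}
The frame is \emph{full} if it also satisfies:
\begin{enumerate}
\item[(F5)] If $x\in R_k$ has order $o\ge pq$ modulo $N$, then each of $\sigma_1(x^o)$ and $\sigma_2(x^o)$ takes a value of order at least $q/p^2$ at some point of $R_k$.
\end{enumerate}
\end{definition}

The \emph{level} $\ell(x)$ of $x\in R$ is the least $m$ with $x\in M_m$. The formula $\dist(x,y)=\ell(xy^{-1})$ defines a bi-invariant ultrametric, so we call $M_m$ a \emph{ball} and $\Sigma_m=M_m\setminus M_{m-1}$ a \emph{sphere}. Since $\supp n^t=(\supp n)t$, conditions (F2) and (F4) give the following.

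\begin{fact}\label{f:far}
If $1\ne g\in R_k$ and $\ell(t)>r_k$, then $g^t\notin R_k$.
\end{fact}

A first frame is provided by iterated wreath products. Put $\Omega_0=1$ and $\Omega_{k+1}=\F_p[\Omega_k]\rtimes\Omega_k$. The inclusion $\Omega_0\le\Omega_1$ induces inclusions $\Omega_k\le\Omega_{k+1}$ recursively. The union satisfies $\Omega=\F_p[\Omega]\rtimes\Omega$, and the projection $\pi\colon\Omega\to\Omega$ maps $\Omega_{k+1}$ onto $\Omega_k$.

\begin{lemma}\label{l:top}
With $M_m=\ker\pi^m$, $r_k=k+1$ and $N=1$, the group $\Omega$ is a frame of any exponent.
\end{lemma}

\begin{proof}
Only (F4) needs checking. Let $g\in\Omega_k$ have level $m\ge1$, and let $\ell(t)>k$. Then $\pi^{m-1}(g)$ is a non-zero element of $\F_p[\Omega_{k-m}]$, and $\pi^{m-1}(g^t)$ is its translate by $\pi^m(t)\notin\Omega_{k-m}$. Hence $g^t\notin\Omega_k$.
\end{proof}

\section{Polynomial functions}\label{sec:poly}

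In this section and the next, $R$ is a frame of exponent $\hat q=p^2q^2$. We put
\[
\Lambda=\Z/q,\qquad Z=\{n\in N\mid n^q=1\},\qquad N_k=N\cap R_k,\qquad Z_k=Z\cap R_k .
\]

\begin{definition}
Let $F$ be a function from $R$ to an abelian group. Its \emph{degree} is the least $c\ge0$, if there is one, such that
\[
F(n_1-1)\cdots(n_c-1)=0\qquad\text{for all }n_1,\dots,n_c\in N.
\]
We say that $F$ is \emph{controlled by} $S\subseteq R$ if it is fixed by every $n\in N$ whose support misses $S$. It is \emph{located in} $S$ if, in addition, it vanishes outside $S$. We denote by $\cP$ the set of functions $R\to\Lambda$ which are fixed by $Z$, have finite degree and are located in some ball.
\end{definition}

\subsection{Rules of calculation}
The first two rules follow from the Leibniz rule for differences and from the nilpotency of the augmentation ideal of a finite $p$-group over $\Lambda$.

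\begin{fact}\label{f:ring}
If $F$ is located in $S$, then $Fg$ is located in $Sg$ and has the same degree. If $F,F'\colon R\to\Lambda$ are controlled by $S$, then so is their pointwise product, and $\deg FF'\le\deg F+\deg F'$. Thus $\cP$ is an $R$-invariant ring without identity.
\end{fact}

\begin{fact}\label{f:index}
If $F\colon R\to\Lambda$ is fixed by a subgroup of finite index in $N$, then its degree is bounded in terms of $q$ and of that index.
\end{fact}

\begin{lemma}\label{l:eta}
For every $k$ there is a function $\eta_k\colon R\to\{0,1\}\subseteq\Lambda$, fixed by $Z$ and controlled by $M_{r_k}$, such that the supports of the $\eta_kg$, for $g\in R_k/Z_k$, partition $R$. Its degree is bounded in terms of $q$ and $|R_k|$.
\end{lemma}

\begin{proof}
For $n\in N_k\setminus Z$ there are a point $x\in M_{r_k}$ and a homomorphism $\chi$ to $\Z/\hat q$ with $\chi(q\sigma(n)(x))\ne0$. Collecting these functionals gives a homomorphism $\lambda\colon N\to(\Z/\hat q)^{|R_k|}$ which is injective on $N_k/Z_k$. It kills $Z$ and every element whose support misses $M_{r_k}$.

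Let $\Theta$ be a transversal of $\lambda(N_k)$ in $\lambda(N)$, and let $Y$ be a left transversal of $NR_k$ in $R$. The characteristic function of $\{yn\mid y\in Y,\ n\in N,\ \lambda(n)\in\Theta\}$ has the required properties, by Fact~\ref{f:index}.
\end{proof}

\begin{lemma}\label{l:cocycle}
Let $f\in\cP$ be located in $\Sigma_m$, where $m>r_k$, and let $\mu\colon Z_k\to\Lambda$ be a homomorphism. There is a cocycle $\phi\colon R_k\to\cP$ such that
\begin{equation}\label{eq:phi}
\phi(u)=\sum_{g\in R_k/N_k}\mu\bigl(u^{g^{-1}}\bigr)\,fg\qquad(u\in Z_k).
\end{equation}
All its values vanish outside $\Sigma_m$, are located in $M_m$, and have degree bounded in terms of $q$, $|R_k|$ and $\deg f$. Its values on $Z_k$ are located in $\Sigma_m$.
\end{lemma}

\begin{proof}
The group $N_k$ fixes $f$ and centralizes $Z_k$. Hence~\eqref{eq:phi} defines an $R_k$-equivariant homomorphism, with values located in $\Sigma_m$. These values lie in the $R_k/Z_k$-module spanned by the products $(fg)(\eta_kh)$ with $g,h\in R_k$. Multiplication by $\eta_k$ is an endomorphism of this module as in Fact~\ref{f:extend}.
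\end{proof}

\subsection{Functions with prescribed differences}
We begin with a sparse set which meets every large cyclic subgroup of a given level.

\begin{lemma}\label{l:sparse}
Let $m>r_k$ and $m\ge2|R_k|^2$. There is a set $T\subseteq\Sigma_m$ whose elements lie in distinct double cosets of $R_kN$, and such that every $y\in\Sigma_m$ of order at least $m$ modulo $N$ has a power in $TN$.
\end{lemma}

\begin{proof}
For each such $y$ consider the set of generators of $\Span{yN}\le R/N$. The distinct sets so obtained are finite and disjoint. Each has at least $m/2\ge|R_k|^2$ elements, all of level $m$. A double coset of $R_kN/N$ has at most $|R_k|^2$ elements, so any $h$ of these sets meet at least $h$ double cosets. By the marriage theorem for families of finite sets~\cite{Hall}, we can choose an element from each set, no two in the same double coset. Lift these elements to $R$.
\end{proof}

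\begin{definition}
A \emph{$k$-task} is a tuple $(F,u,g_1,g_2,x_1,x_2)$, with $F\in\cP$, $u\in Z_k$ of order $q$, $g_i\in N_k$ and $x_i\in R_k$, satisfying the following for some $r\ge1$:
\begin{enumerate}
\item $F$ is located in $M_r$, and $\supp g_i\subseteq M_rx_i$ for $i=1,2$;
\item $r<\dist(x_1,x_2)<\ell(x_1)$;
\item $\sigma_i(g_i)(x_i)$ has order at least $q^2$ for $i=1,2$.
\end{enumerate}
Its \emph{difference operator} is $\nabla=(g_1-1)(g_2-1)\in\Z[N]$.
\end{definition}

The next result is the main tool of the paper.

\begin{proposition}\label{p:task}
Let a $k$-task be given, and let $m$ be as in Lemma~\ref{l:sparse}. In Lemma~\ref{l:cocycle} one can choose $\mu$ and $f$, with $\deg f$ bounded in terms of $q$ and $\deg F$, so that the following holds. Every element of $\Sigma_m$ of order at least $m$ modulo $N$ has a power $y\in\Sigma_m$ such that
\[
\phi(u)\,y\,\nabla=Fn\qquad\text{for some }n\in N.
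\]
\end{proposition}

\begin{proof}
Choose homomorphisms $\chi_i\colon L_i\to\Z/\hat q$ such that
\[
\lambda_i(n)=\chi_i\bigl(q\sigma_i(n)(x_i)\bigr)
\]
has order at least $q$ for $n=g_i$. Then $\lambda_i(Z)=0$ and $\lambda_1(g_2)=\lambda_2(g_1)=0$. As $q$ divides the order of $\lambda_i(g_i)$, there are maps $\Psi_i\colon\Z/\hat q\to\Lambda$ with
\[
\Psi_i(0)=0,\qquad \Psi_i(\xi-\lambda_i(g_i))=\Psi_i(\xi)+1 .
\]
Put $\Psi(n)=\Psi_1(\lambda_1(n))\Psi_2(\lambda_2(n))$. Let $T$ be given by Lemma~\ref{l:sparse}, and fix a transversal $Y$ of $N$ in $R$. For $t\in T$ define
\[
b_t(xtn)=F(xtn)\Psi(n)\qquad(x\in Y,\ n\in N).
\]
By Facts~\ref{f:ring} and~\ref{f:index}, $b_t$ lies in $\cP$, is located in $M_{r_k}$, and has degree bounded in terms of $q$ and $\deg F$. Since $g_1$ and $g_2$ fix $F$, we have
\begin{equation}\label{eq:diag}
b_t\nabla=F .
\end{equation}
We claim that
\begin{equation}\label{eq:off}
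b_t\nabla^z=0\qquad\text{for all }z\notin R_kN.
\end{equation}
Suppose that $b_t\nabla^z\ne0$, so that neither $g_1^z$ nor $g_2^z$ fixes $b_t$. The support of each of them then meets $M_r\cup x_1N\cup x_2N$. Hence each of $x_1z$ and $x_2z$ is within distance $r$ of one of $1,x_1,x_2$. Now
\[
r<\dist(x_1z,x_2z)=\dist(x_1,x_2)<\ell(x_1)=\ell(x_2),
\]
so one of the two points is close to $x_1$ and the other to $x_2$. It follows that $\lambda_1$ is non-zero on one of $g_1^z,g_2^z$ and $\lambda_2$ is non-zero on the other. By (F3) we get $z\in R_kN$, proving~\eqref{eq:off}.

Define $f=\sum_{t\in T}b_tt^{-1}$, that is,
\[
f(xn)=\sum_{t\in T}F(xnt)\Psi(n^t)\qquad(x\in Y,\ n\in N).
\]
This sum is finite. Indeed, if $n\in R_j$ with $j\ge k$ and $\Psi(n^t)\ne0$, then $t\in R_jN$ by (F3), and $T$ meets each coset of $N$ at most once. Every $b_tt^{-1}$ is located in $M_{r_k}t^{-1}\subseteq\Sigma_m$. Thus $f\in\cP$ is located in $\Sigma_m$ and has bounded degree.

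Finally choose $\mu$ with $\mu(u)=1$. For $t\in T$ we have
\[
\phi(u)\,t\,\nabla=\sum_{g\in R_k/N_k}\ \sum_{t'\in T}\mu\bigl(u^{g^{-1}}\bigr)\,b_{t'}\,(t'^{-1}gt)\,\nabla .
\]
By~\eqref{eq:off} a summand vanishes unless $t'^{-1}gt\in R_kN$. In that case $t'=t$ by the choice of $T$, and then $g\in N_k$ by (F4). So $\phi(u)t\nabla=F$ by~\eqref{eq:diag}. As $N$ is abelian, $\phi(u)tn\nabla=Fn$ for all $n\in N$, and Lemma~\ref{l:sparse} completes the proof.
\end{proof}

\section{Extending a frame}\label{sec:step}

From the frame $R$ of exponent $\hat q$ we now construct epimorphisms $R^+\to Q\to R$, where $R^+$ is a full frame of exponent $q$.

\subsection{The metabelian extension}
Let $V$ and $W$ be direct products of countably infinitely many cyclic groups of order $q$, with fixed bases, and put
\[
P=V\times(\F_p[W]\rtimes W).
\]
The \emph{letters} are the basis elements of $V$ and $W$, together with $s=1\in\F_p[W]$. The group $P/P'$ is the direct product of the cyclic groups generated by the letters. For a letter $a$ and $F\in\cP$, let $a^F\in P^R$ be the function $x\mapsto a^{F(x)}$.

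We define recursively an integer $\rho_k\ge r_k$, a finite set $\cL_k$ of letters, and a finite $R_k$-invariant ring $\cB_k\subseteq\cP$. The elements of $\cB_k$ will be located in $M_{\rho_k}$, and its identity will be the characteristic function $e_k$ of this ball. Given these objects, put
\[
B_k=\Span{a^F\mid a\in\cL_k,\ F\in\cB_k}=U_k\times(D_k\rtimes\cW_k),\qquad h_k=|R_k|\,|B_k:U_k|,
\]
where $U_k$, $D_k$ and $\cW_k$ consist of the elements with values in $V$, $\F_p[W]$ and $W$ respectively. The number $h_k$ does not depend on the letters of $V$ in $\cL_k$. We may therefore always complete $\cL_k$ by adding $2q^{h_k^2}$ letters of $V$ not used before.

Start with $\rho_0=r_0$ and $\cB_0=\Lambda e_0$, and let $\cL_0$ contain $s$ and one letter $w_0$ of $W$. At stage $k$ we list finitely many triples $(a,m,\phi)$, in which the numbers $m$ are consecutive integers starting from $1+\max(\rho_k,2|R_k|^2)$.
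\begin{enumerate}
\item For each $a\in\cL_k$ and each $k$-task with $F\in\cB_k$, list a triple in which $\phi$ is given by Proposition~\ref{p:task}.
\item For each $1\ne u\in Z_k$, list a triple with $a=w_0$ and $\phi(u)\ne0$. To obtain $\phi$, apply Lemma~\ref{l:cocycle} to the characteristic function of a coset of $N$ in $\Sigma_m$ and to some $\mu$ with $\mu(u)\ne0$.
\end{enumerate}
Let $\rho_{k+1}$ be the largest of $\rho_k$, $r_{k+1}$ and these numbers $m$. Let $\cB_{k+1}$ be the $R_{k+1}$-invariant ring generated by $\cB_k$, $e_{k+1}$, $e_{k+1}\eta_k$ and the values of the cocycles just listed. Obtain $\cL_{k+1}$ from $\cL_k$ by adding $h_k$ new letters of $W$ and the prescribed letters of $V$.

For $g\in R_k$ put $\delta_k(g)=\prod a^{\phi(g)}$, the product being over all triples of all stages $j\ge k$. Its factors are supported on distinct spheres outside $M_{\rho_k}$, and these spheres are $R_k$-invariant. Hence $\delta_k$ is a cocycle whose values centralize $B_k$, and
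\[
Q_k=\{(g,\delta_k(g)b)\mid g\in R_k,\ b\in B_k\}
\]
is a finite $p$-subgroup of $P^R\rtimes R$. By the choice of $\cB_{k+1}$ we have $Q_k\le Q_{k+1}$.

Let $J_k$ be the kernel and $A_k$ the image of the map $B_k\to(P/P')^R$. Omitting the index denotes the union over $k$. Thus $B$, $U$, $D$ and $J$ are normal in $Q$, with $Q/B=R$ and $B/J=A$. The elements of $A$ are functions of finite degree. For an element of $Q$, the level and the order modulo $N$ will mean those of its image in $R$.

\begin{proposition}\label{p:A}
Suppose that $R$ is full. Let $j\le k$, and let $H\le Q$ contain
\begin{enumerate}
\item an element of $Q_j$ of order at least $p\hat q$ modulo $N$;
\item elements $y_1,y_2\in Q_k$ with $\rho_j<\ell(y_1)<\ell(y_2)$;
\item for each $m$ with $\rho_k<m\le\rho_{k+1}$, an element of level $m$ and of order at least $m$ modulo $N$.
\end{enumerate}
Then for every $0\ne c\in A_j$ there is $c'\in A\cap HJ/J$ with $\deg(c-c')<\deg c$.
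\end{proposition}

\begin{proof}
We write $P/P'$ additively. Treating the coordinates separately, we may assume that $c=F\cdot a$ with $F\in\cB_j$ and $a\in\cL_j$.

By (F5), the element in (1) has a power with image $g\in N_j$ such that $\sigma_i(g)(x_i')$ has order at least $q^2$, for suitable $x_1',x_2'\in R_j$. A further power $\tilde u$ has an image $u\in Z_j$ of order $q$. Denoting the images of $y_1,y_2$ by the same symbols, we see that
\[
(F,\ u,\ g^{y_2},\ g^{y_1y_2},\ x_1'y_2,\ x_2'y_1y_2)
\]
is a $k$-task, with $r=\rho_j$. Let $(a,m,\phi)$ be the corresponding triple. By (3) and Proposition~\ref{p:task}, the image of $H$ in $R$ contains some $y\in\Sigma_m$ such that $\phi(u)y\nabla=Fn$ with $n\in N$.

We work in $Q/J\le(P/P')^R\rtimes R$. Since $Z$ fixes all the functions involved, its preimage is abelian, and $R$ acts on this preimage componentwise. We have
\[
\tilde uJ=(u,\ \phi(u)\cdot a+f'),
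\]
where $f'$ is a pointwise finite sum of functions located in $M_{\rho_k}$ or in spheres other than $\Sigma_m$. The two elements of $N$ which define $\nabla^{y^{-1}}$ have support in $M_{r_k}y^{-1}\subseteq\Sigma_m$, so $f'y\nabla=f'\nabla^{y^{-1}}y=0$. Moreover $\nabla$ annihilates $Z$. Applying $y\nabla$ to $\tilde uJ$ therefore gives the element $c'=(Fn)\cdot a$ of $HJ/J$, and $c'-c=c(n-1)$.
\end{proof}

\begin{lemma}\label{l:J}
Let $j\le k$, and let $Y$ be a $B_k$-submodule of $D_k$ with $D_j\le Y+J_k$. Then $J_j\le Y$.
\end{lemma}

\begin{proof}
We compute in the commutative ring $\F_p[W]^R$, on which $\alpha\in\cW_k$ acts by multiplication. The group $D_k$ is spanned by the products $F\alpha$, and $J_k$ by the products $F(\alpha-1)$, where $F\in\cB_k$ and $\alpha\in\cW_k$.

Modulo $p$, each $F\in\cB_k$ is a linear combination of the idempotents
\[
E=e_k-(F-ce_k)^{q(p-1)}\in\cB_k\qquad(0<c<p),
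\]
and $E(\alpha-1)=\alpha^E-1$ with $\alpha^E\in\cW_k$. So $J_k$ is spanned by the elements $\alpha-1$. It is therefore a nilpotent ring, and $YJ_k\subseteq Y$. By hypothesis $e_j+b\in Y$ for some $b\in J_k$. For $d\in J_j$ we have $e_jd=d$, whence
\[
d=(e_j+b)\cdot d(1+b)^{-1}\in Y.\qedhere
\]
\end{proof}

Put $X=Q/U$ and $X_k=Q_kU/U$, so that $|X_k|=h_k$. We identify $D$ with its image in $X$; then $D\cap X_k=D_k$. The next lemma prepares the second extension.

\begin{lemma}\label{l:thin}
For every $k$ there are an $X_k$-invariant subgroup $C_k\le D_{k+1}$ with $C_k\cap X_k=1$, subgroups $E_k\ne1$ and $C_k^*$ of $C_k$, and an element $y_k\in\cW_{k+1}$ whose image lies outside $DX_k$, such that
\[
C_k=E_k^{y_k}\times C_k^*,\qquad D_k^{y_k}\le C_k^*,\qquad E_k^{xy_k}\cap C_k^*\ne1\quad\text{for all }x\in X_k\setminus D.
\]
\end{lemma}

\begin{proof}
Let $W_{\mathrm{old}}$ and $W_{\mathrm{new}}$ be generated by the letters of $W$ in $\cL_k$ and in $\cL_{k+1}\setminus\cL_k$ respectively. An element $x\in X_k$ acts on $D$ by $d\mapsto d^g\alpha$, where $g$ is its image in $R$ and $\alpha$ is its $W$-component. On $M_{\rho_{k+1}}$ the values of $\alpha$ lie in $W_{\mathrm{old}}$. Hence the group $D^*$ of elements of $D_{k+1}$ with values in $\F_p[W_{\mathrm{old}}]$ is $X_k$-invariant. It contains $D_k$, so
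\[
C_k=\bigoplus_{1\ne w\in W_{\mathrm{new}}}D^*w
\]
is $X_k$-invariant and meets $X_k$ trivially.

For $x\in X_k\setminus D$ there is $d_x\in D^*$ such that $d_x$ and $d_x^x$ are linearly independent. If $g\notin Z$, take $d_x=e_{k+1}\eta_k$; the two supports are then disjoint and non-empty. If $g\in Z$, then $\alpha$ is non-trivial on $M_{\rho_{k+1}}$. This follows from $x\notin D$ when $g=1$, and from the triples of the second kind when $g\ne1$. In this case take $d_x=e_{k+1}$.

Choose distinct new letters $w$ and $w_x$, for $x\in X_k\setminus D$, and put
\[
y_k=w^{e_{k+1}},\qquad E_k=\Span{d_xw_x\mid x\in X_k\setminus D}.
\]
We have $E_k\ne1$ because $\cW_k\ne1$, and $y_k\notin DX_k$ because $w\notin W_{\mathrm{old}}$. On $D_{k+1}$ the element $y_k$ acts as multiplication by $w$. Thus $E_kw$ meets trivially the span of $D_kw$ and of the elements $d_x^xw_xw$. Let $C_k^*$ be a complement of $E_kw$ in $C_k$ containing this span.
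\end{proof}

\subsection{The abelian extension}
The following construction is carried out for $i=1$ and for $i=2$. We display the superscript $i$ only when both cases occur together.

The subgroups $C_k$ generate their direct product. Put
\[
\Gamma_k=\Span{C_j\mid j\ge k,\ j\equiv i\bmod 2}.
\]
The group $X_k$ normalizes $\Gamma_k$ and meets $\Gamma_k^1\times\Gamma_k^2$ trivially. Let $\iota_k\in\Lambda^X$ be the characteristic function of $\Gamma_k$, and put
\[
I_k=\iota_k\Lambda[X],\qquad \cS_k=\iota_k\Lambda[X_k].
\]
Then $I_k$ is the permutation module on the cosets of $\Gamma_k$. The module $\cS_k$ is free of rank one over $\Lambda[X_k]$, is fixed pointwise by $\Gamma_k$, and is contained in $\cS_{k+1}$.

For $x\in X$ let $k(x)$ be the least $k$ with $x\in X_k$. Let $\Pi=\bigoplus_{x\in X}I_{k(x)}$, and let $\zeta(x)$ be the generator $\iota_{k(x)}$ of the summand indexed by $x$. As $\iota_0(x-1)\in\cS_{k(x)}$ is fixed by $\Gamma_{k(x)}$, there is an $X$-homomorphism
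\[
\partial\colon\Pi\to I_0,\qquad \partial\zeta(x)=\iota_0(x-1).
\]
Put $\cR_k=\ker\partial\cap\sum_{x\in X_k}\zeta(x)\Lambda[X_k]$. Then $|\cR_k|\le q^{h_k^2}$, and
\begin{equation}\label{eq:defect}
\zeta(xx')-\zeta(x)x'-\zeta(x')\in\cR_k\qquad(x,x'\in X_k).
\end{equation}

For a letter $v$ of $V$ used in the construction, let $k(v)$ be the stage at which it was added. Declare half of the letters of $V$ added at each stage to be of \emph{type}~$1$ and half of type~$2$. To those of type $i$ added at stage $k$ assign elements $\tau_v\in\cR_k$, so that every element of $\cR_k$ occurs. Below, $v$ always has type $i$.

Let $L$ be the product of copies of $\Lambda$ indexed by the elements $x\in X$ and by the pairs $(v,c)$ with $c\in\Gamma_{k(v)}$. An element of $L^X$ is a family of functions $X\to\Lambda$, its \emph{coordinates}. We embed $\Pi$ in $L^X$ using the coordinates of the first kind.

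Write $({}^xF)(z)=F(x^{-1}z)$, and extend this notation linearly to $\Lambda[X]$. Let $k=k(v)$. The coordinate of $\tau_v$ indexed by $x$ is $\iota_k\xi_x={}^{\xi_x}\iota_k$ for a unique $\xi_x\in\Lambda[X_k]$. Define an $X$-homomorphism $\pi_v\colon\Lambda^X\to L^X$ by
\[
\pi_v(F)_x={}^{\xi_x}F,\qquad \pi_v(F)_{(v,c)}={}^cF-F,
\]
all other coordinates being zero, and put $K_k=\sum_{k(v)\le k}\pi_v(\cS_k)$. The definitions give the following.

\begin{fact}\label{f:pi}
We have $\pi_v(\iota_{k(v)})=\tau_v$, so that $\cR_k\le K_k$ and $\pi_v(I_{k(v)})\le\ker\partial$. If $F\in\cS_k$ and all coordinates $\pi_v(F)_{(v,c)}$ vanish, then $F\in I_{k(v)}$. For $k(v)\le k$, the map $\pi_v$ involves only left translations by elements of the group $\Gamma_kX_k$. In particular, the elements of $K_k$ vanish outside $\Gamma_kX_k$. They are also fixed by $\Gamma_k$.
\end{fact}

Let $k\equiv i\bmod2$, and let $b_k\in\cS_{k+1}$ be the characteristic function of $\Gamma_{k+1}C_k^*y_k^{-1}$. By Lemma~\ref{l:thin} it is fixed by $D_k$ and vanishes on $DX_k$. For $u\in U$ let $u_v$ be its coordinate at the letter $v$, regarded as a function on $X$ through $X\to R$. For $k(v)\le k$ put
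\begin{equation}\label{eq:theta}
\theta_{k,v}(u)=\sum_{x\in X_k/D_k}u_v(x)\,b_kx\qquad(u\in U_k).
\end{equation}
This is a $Q_k$-equivariant homomorphism whose values are fixed by $D_k$. It maps into the free $\Lambda[X_k]$-module of elements of $\cS_{k+1}$ vanishing on $DX_k$. By Fact~\ref{f:extend}, we extend it to a cocycle $\theta_{k,v}$ from $Q_k$ to that module.

For arbitrary $k$ and $g\in Q_k$ define
\[
\gamma_k(g)=\sum_{\substack{j\ge k\\ j\equiv i\ (2)}}\ \sum_{k(v)\le j}\pi_v\bigl(\theta_{j,v}(g)\bigr).
\]
The term of index $j$ lies in $K_{j+1}$ and is supported in $DX_{j+1}\setminus DX_j$. So the sum is pointwise finite, and $\gamma_k$ is a cocycle. By~\eqref{eq:defect} the sets
\[
\tilde Q_k=\bigl\{(g,f_1,f_2)\bigm| g\in Q_k,\ f_i\in\zeta^i(gU)+\gamma^i_k(g)+K^i_k\bigr\}
\]
form an increasing chain of finite $p$-subgroups of $(L^1\oplus L^2)^X\rtimes Q$. Let $R^+$ be their union, and put $K^i=\bigcup_kK^i_k$. The kernel of $R^+\to Q$ is $K^1\oplus K^2$.

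Let $N^+$ be the preimage of $U$ in $R^+$. It is abelian of exponent dividing $q$, and $R^+/N^+=X$ acts on it componentwise. As an $X$-module, $N^+=T^1\oplus T^2$, where $T^i$ consists of the elements $(u,f_1,f_2)$ in which $u$ involves only letters of type $i$ and $f_{3-i}=0$. Put $T^i_k=T^i\cap\tilde Q_k$.

\begin{lemma}\label{l:K}
Let $j\le k$ with $k\equiv i\bmod 2$. Let $Y$ be a $B_{k+1}$-submodule of $T^i_{k+1}$ such that $T^i_j\le(Y\cap T^i_k)+K^i_k$. Then $K^i_j\le Y+pK^i_{k+1}$.
\end{lemma}

\begin{proof}
Let $v\in\cL_j$ have type $i$, and put $u=v^{e_j}$. By hypothesis $Y$ contains an element $(u,f)$ with $f\in\gamma_k(u)+K_k$; we omit the zero component. Let $\kappa=\prod(c-1)^{p-1}$, where $c$ runs through a basis of $E_k$. Modulo $p$, this is the sum of the elements of $E_k$.

Fix $x\in D_kX_j$, so that $u_v(x)=1$. The group $E_k^x$ lies in $\Gamma_k\cap D_{k+1}$. It therefore fixes $u$, the module $K_k$, and the terms of $\gamma_k(u)$ of index greater than $k$. Hence
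\[
(u,f)\kappa^x=\pi_v\bigl(\theta_{k,v}(u)\kappa^x\bigr).
\]
For $z\in X_k$ we have $b_kz\kappa^x=b_k\kappa^{xz^{-1}}z$. If $xz^{-1}\notin D$, then by Lemma~\ref{l:thin} a non-trivial element of $E_k^{xz^{-1}}$ fixes $b_k$, and the expression vanishes modulo $p$. For $z=x$ it is congruent to $\iota_ky_k^{-1}x$, because $C_k=E_k^{y_k}\times C_k^*$. So~\eqref{eq:theta} gives
\[
\theta_{k,v}(u)\kappa^x\equiv\iota_ky_k^{-1}x\pmod{p\cS_{k+1}}.
\]
Applying $y_k^x\in B_{k+1}$, we obtain $\pi_v(\iota_kx)\in Y+pK_{k+1}$. The span of the functions $\iota_kx$, for $x\in D_kX_j$, contains $\cS_j$, and the claim follows.
\end{proof}

We give $R^+$ the structure
\[
R^+_0=1,\quad r_0^+=1,\qquad R^+_{k+1}=\tilde Q_k,\quad r^+_{k+1}=\rho_k+1 .
\]
Put $M_0^+=1$, and let $M^+_{m+1}$ be the preimage of $M_m$. For $n=(u,f_1,f_2)\in N^+$, let $\sigma^+_0(n)$, $\sigma^+_1(n)$ and $\sigma^+_2(n)$ be $u$, $f_1$ and $f_2$, regarded as functions on $X$.

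\begin{lemma}\label{l:power}
Let $y\in\tilde Q_k$ have image $x\in X_k$ of order $o$, and put $d=|\Span{x}\cap D|\le p$. If an integer $h$ annihilates all the values of $\sigma^+_i(y^o)$ on $X_k$, where $i\in\{1,2\}$, then $d^2h\in(o/d)\Lambda$.
\end{lemma}

\begin{proof}
Put $\nu=1+x+\dots+x^{o-1}$. On $DX_k$ the function $\sigma^+_i(y^o)$ agrees with
\[
f=\Bigl(\zeta(x)+\sum_{k(v)\le k}\pi_v(F_v)\Bigr)\nu
\]
for suitable $F_v\in\cS_k$. The function $f$ is fixed by $\Gamma_k$ and vanishes outside $X_k\Gamma_k$, so $hf=0$. By Fact~\ref{f:pi}, its coordinates $(v,c)$ show that $hF_v\nu\in I_{k(v)}$.

All point stabilizers of the permutation modules $I_j$ and $\Pi$ lie in $D$, so Fact~\ref{f:cyclic} applies to them. It gives $dhF_v\nu=G_v\nu$ with $G_v\in I_{k(v)}$. Then $\tau=\sum\pi_v(G_v)$ lies in $\ker\partial$, and $(dh\zeta(x)+\tau)\nu=0$ in $\Pi$. By Fact~\ref{f:cyclic} again,
\[
d^2h\zeta(x)+d\tau=\beta(x-1)
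\]
for some $\beta\in\Pi$. Applying $\partial$, we find that $d^2h\iota_0-\partial\beta\in I_0$ is fixed by $x$. Its augmentation is $d^2h$, which is therefore a multiple of $o/d$ in $\Lambda$.
\end{proof}

\begin{proposition}\label{p:frame}
The group $R^+$ is a full frame of exponent $q$. Every element of $R^+\setminus M_1^+$ has a non-trivial power in $M_1^+$. The group $M_1^+$ has derived length at most $3$ and exponent dividing $pq^2$, and its subgroup $R_1^+$ is non-abelian.
\end{proposition}

\begin{proof}
Condition (F1) is clear. The last assertion holds because $M_1^+/N^+=B/U$ is a subgroup of $(\F_p[W]\rtimes W)^R$ and $B_0$ is non-abelian.

For (F2), the map $\sigma^+$ is injective and equivariant. Let $n=(u,f_1,f_2)\in N^+\cap\tilde Q_k$, so that $f_i\in\gamma^i_k(u)+K^i_k$. Let $O$ be the preimage of $M_{\rho_k}$ in $X$. This subgroup contains $B/U$, $X_k$ and the support of $u$. By~\eqref{eq:theta}, each $\theta_{j,v}(u)$ is supported in $O$, and it is zero unless $k(v)\le k$. By Fact~\ref{f:pi}, $f_1$ and $f_2$ are supported in $O$.

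For (F3), note that $f_i$ is supported in
\[
\Gamma^i_kX_k\ \cup\bigcup_{j\ge k,\ j\equiv i\ (2)}(DX_{j+1}\setminus DX_j).
\]
These two sets are invariant under left multiplication by $X_k$, and their intersection is $X_k$.

For (F4), let $x\in X_k$ and $t\in X\setminus O$ satisfy $x^t\in X_k$. By Fact~\ref{f:far} the image of $x$ in $R$ is trivial. So $x$ and $x^t$ lie in $B_k/U_k$, and both are functions supported in $M_{\rho_k}$. But $x^t$ is also supported in the translate of this ball by $t$, which is disjoint from it. Hence $x=1$.

Finally we use Lemma~\ref{l:power}, with its notation. If $o\ge pq$, then $q$ divides $o/d$ and hence $p^2h$, which is (F5). Suppose that $y\notin M_1^+$, so that $o>1$. If $d=p$, then $1\ne y^{o/p}\in M_1^+$. If $d=1$, the lemma excludes $h=1$, and so $1\ne y^o\in M_1^+$.
\end{proof}

For the passage to the limit we need the construction to be uniform.

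\begin{lemma}\label{l:bounds}
The numbers $|\tilde Q_k|$ and $\rho_k$, and the degrees of the elements of $A_k$, are bounded in terms of $q$, $k$, $|R_k|$ and $r_0,\dots,r_k$.
\end{lemma}

\begin{proof}
By induction on $k$ we also bound $|\cL_k|$, $|\cB_k|$ and the degrees in $\cB_k$. At stage $k$ there are at most $|\cL_k||\cB_k||R_k|^5+|R_k|$ triples, which bounds $\rho_{k+1}$. By Lemmas~\ref{l:eta} and~\ref{l:cocycle} and Proposition~\ref{p:task}, the ring $\cB_{k+1}$ has boundedly many generators of bounded degree. Every $\Lambda$-valued function satisfies $F^{2q(p-1)}=F^{q(p-1)}$, so this ring is spanned by monomials of bounded length. Its order and its degrees are therefore bounded.

The group $B_{k+1}/U_{k+1}$ is metabelian of exponent dividing $pq$ and has boundedly many generators. This bounds $h_{k+1}$, and in turn $|\cL_{k+1}|$, $|Q_{k+1}|$ and $|K^i_{k+1}|$.
\end{proof}

\section{The limit group}\label{sec:limit}

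The construction of Section~\ref{sec:step} adds a new factor at the bottom of a group, whereas we need infinitely many such factors in ascending order. We obtain them as a limit of longer and longer finite towers.

Put $q_0=p$ and $q_{t+1}=p^2q_t^2$. For each $n$ define frames $R^{(n,t)}$ of exponent $q_t$, for $t=n,n-1,\dots,0$, by
\[
R^{(n,n)}=\Omega,\qquad R^{(n,t)}=\bigl(R^{(n,t+1)}\bigr)^+ .
\]
This is possible by Lemma~\ref{l:top} and Proposition~\ref{p:frame}, and the frames with $t<n$ are full. The projection maps $R^{(n,t)}_{k+1}$ onto $R^{(n,t+1)}_k$, and $R_0^{(n,t)}=1$. Induction on $k$, using Lemma~\ref{l:bounds}, shows that $|R_k^{(n,t)}|$ and the corresponding number $r_k$ are bounded independently of $n\ge t+k$.

For fixed $t$ and $k$ and large $n$, consider the finite group $R^{(n,t)}_{k+1}=\tilde Q_k$ together with the following data:
\begin{itemize}
\item its inclusion in $R^{(n,t)}_{k+2}$ and its projection onto $R_k^{(n,t+1)}$;
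\item its intersections with $N^+$, $T^i$, $K^i$ and with the preimages of $D$ and $J$;
\item the degree function on $A_k$ and the number $\rho_k$.
\end{itemize}
Number the elements of each of these finite groups. By Lemma~\ref{l:bounds}, the multiplication table and the data then take only finitely many values as $n$ varies. By a diagonal argument, there is a sequence of values of $n$ along which they are eventually constant for every pair $(t,k)$.

The eventual values define countable locally finite $p$-groups $G^{(t)}=\bigcup_kG^{(t)}_k$ and epimorphisms
\[
G=G^{(0)}\to G^{(1)}\to G^{(2)}\to\cdots,
\]
under which $G^{(t)}_k$ has trivial image in $G^{(t+k)}$. From now on $M_m$ denotes the kernel of $G\to G^{(m)}$. The level of an element of $G^{(t)}$ is the least $m$ for which its image in $G^{(t+m)}$ is trivial. It agrees with the level in the approximating frames.

\begin{remark}\label{r:transfer}
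Fix $t$, and use the symbols $R^+$, $Q$, $R$, $B$, $A$, \dots\ for the limit objects attached to $G^{(t)}\to G^{(t+1)}$. Each instance of Proposition~\ref{p:A} with $H$ finite, and each instance of Lemmas~\ref{l:J} and~\ref{l:K}, involves only finitely many of the data above. These statements therefore hold in the limit. So do the last two sentences of Proposition~\ref{p:frame}. Proposition~\ref{p:A} then holds for arbitrary $H$, since its hypotheses concern finitely many elements. The functions used in the construction are no longer needed.
\end{remark}

\begin{lemma}\label{l:levels}
An element of $G^{(t)}$ of level $m\ge1$ has powers of each of the levels $1,\dots,m$. In particular, its order is at least $p^m$, and its image in $G^{(t+1)}$ has order at least $p^{m-1}\ge m$.
\end{lemma}

\begin{proof}
Apply the second assertion of Proposition~\ref{p:frame} to the images of the element in $G^{(t)},\dots,G^{(t+m-2)}$.
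\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
For every prime $p$ there is a countable perfect locally finite $p$-group $G$, the union of a chain of normal subgroups $1=M_0<M_1<\cdots$, such that
\begin{enumerate}
\item each $M_{m+1}/M_m$ has finite exponent and derived length at most $3$;
\item every proper subgroup of $G$ is contained in some $M_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the group just defined. It is the union of the $M_m$. By Remark~\ref{r:transfer}, the factors $M_{m+1}/M_m$ satisfy (1) and are non-abelian.

Let $H\le G$ lie in no $M_m$. Fix $t$ and adopt the notation of Remark~\ref{r:transfer}. Let $H^+$ and $\bar H$ be the images of $H$ in $R^+=G^{(t)}$ and in $Q$. We show in three steps that $H^+$ contains the kernel $M_{t+1}/M_t$ of $R^+\to R$.

By Lemma~\ref{l:levels}, the image of $H$ in $R$ contains, for every $m\ge1$, an element of level $m$ and of order at least $m$ modulo $N$. Given $0\ne c\in A$, we can thus choose first $j$ and then $k$ so that $c\in A_j$ and $\bar H$ satisfies the hypotheses of Proposition~\ref{p:A}. Induction on the degree gives $A\le\bar HJ/J$, that is, $B=(\bar H\cap B)J$.

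Next let $Y=\bar H\cap D$. Since $J\le D$ and $D$ is abelian, $Y$ is a $B$-submodule with $Y+J=D$. For each $j$ there is $k\ge j$ with $D_j\le(Y\cap D_k)+J_k$, and Lemma~\ref{l:J} yields $J_j\le Y$. Hence $B\le\bar H$.

In the same way, Lemma~\ref{l:K} shows that a $B$-submodule $Y\le T^i$ with $Y+K^i=T^i$ satisfies $K^i\le Y+pK^i$. As $K^i$ has finite exponent, it follows that $Y=T^i$. Now $Y^+=H^+\cap N^+$ is a $B$-submodule with
\[
Y^++K^1+K^2=N^+=T^1\oplus T^2 .
\]
Taking $Y=(Y^++K^2)\cap T^1$ gives $Y^++K^2=N^+$. Taking then $Y=Y^+\cap T^2$ gives $Y^+=N^+$. So $H^+$ contains the whole preimage of $B$, as claimed.

We have proved that $M_{t+1}\le HM_t$ for every $t$. By induction $H$ contains every $M_t$, and $H=G$. This is (2). Finally, $G'$ lies in no $M_m$, because the factors of the chain are non-abelian. Therefore $G'=G$.
\end{proof}

The question of the Introduction is now answered.

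\begin{corollary}
For every prime $p$ there is an infinite locally finite $p$-group which is minimal non-soluble. It can be chosen perfect and of infinite exponent, with all its proper subgroups of finite exponent.
\end{corollary}

\begin{proof}
Each $M_m$ is soluble and of finite exponent. The group $G$ is non-trivial and perfect, and it has infinite exponent by Lemma~\ref{l:levels}.
\end{proof}

\begin{remark}
Smith~\cite{Smith} extended the theorem of M\"ohres by showing that a locally (soluble-by-finite) group is soluble if each of its subgroups is subnormal or nilpotent. By Theorem~\ref{thm:main}, ``nilpotent'' cannot be replaced here by ``soluble'', even for locally finite $p$-groups. The case of bounded derived length is treated in~\cite{ETT}.
\end{remark}

\section{Some open problems}\label{sec:open}

\subsection*{Fitting groups}
The second extension relies on the action of $W$ on $\F_p[W]$, which is far from nilpotent. Our method does not decide whether a minimal non-soluble $p$-group can be generated by nilpotent normal subgroups, the case considered in~\cite{Arikan2008,Arikan2017}.

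\subsection*{Generators of bounded order}
By Lemma~\ref{l:levels}, the elements of $G$ of order at most $p^m$ lie in $M_m$. It would be interesting to know whether a locally finite minimal non-soluble $p$-group can be generated by elements of bounded order.

\end{document}
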